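\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\br}{\overline}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\loc}{loc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp removability theorems for detour sets]{Sharp removability theorems for Sobolev functions and detour sets}
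\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ntalampekos proved that a detour set in $\R^n$ whose complementary components are uniform H\"older domains is removable for continuous $W^{1,p}$ functions when $p>n$. We determine how far the H\"older condition can be relaxed. A subexponential bound $\phi$ on the quasihyperbolic growth of the components guarantees removability if and only if $\int^\infty (t/\phi(t))^{n-1}\,dt=\infty$. This is the Jones--Makarov condition for a boundary to have measure zero. The same condition is necessary and sufficient for the $W^{1,n}$-removability of boundaries of domains with growth $\phi$, which closes the gap left by the theorems of Jones--Smirnov and Koskela--Nieminen. For regular $\phi$ we also find the exact Orlicz condition that replaces $p>n$, in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
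This paper is about sets that continuous Sobolev functions do not detect. Throughout, $n\geq 2$.

\begin{definition}
Let $1\leq p\leq\infty$. A compact set $K\subset\R^n$ is \textit{$W^{1,p}$-removable} if $C^0(\R^n)\cap W^{1,p}(\R^n\setminus K)\subset W^{1,p}(\R^n)$.
\end{definition}

Sets of positive measure are non-removable for every finite $p$ \cite[Theorem 1.3]{Nt2}. A $W^{1,n}$-removable set is removable for quasiconformal homeomorphisms, and in the plane for conformal ones; see \cite{JS}.

The best known sufficient conditions concern the boundary of a domain $D$. They involve the \textit{quasihyperbolic metric} $k_D$, the length metric with density $1/\delta_D$, where $\delta_D(x)=\dist(x,\partial D)$. After the work of Jones \cite{Jo} on John domains, Jones and Smirnov \cite{JS} proved that $\partial D$ is $W^{1,n}$-removable if $k_D(\cdot,x_0)\in L^n(D)$. This covers \textit{H\"older domains}, in which $k_D(x,x_0)$ grows at most linearly in $t=\log(1/\delta_D(x))$. Jones and Smirnov also allowed growth slightly slower than $t^{n/(n-1)}$. Koskela and Nieminen \cite{KN} then found an essentially sharp condition for the integrability of $k_D^n$, which is of the order $t^{n/(n-1)}$ with a restriction on the constant.

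The known obstruction lies further out. Jones and Makarov \cite{JM} proved that the boundary of a simply connected planar domain has zero area if the Riemann map has a modulus of continuity $\omega$ with
\begin{equation}\label{eq:omega}
\int_0^{1/2}\left(\frac{\log\omega(t)}{\log t}\right)^2\frac{dt}{t}=\infty,
\end{equation}
and that this condition is sharp. Nieminen \cite{Ni} and Kauranen and Koskela \cite{KK} obtained analogues for quasihyperbolic growth in $\R^n$ and for Sobolev maps, respectively. To our knowledge, removability has remained undecided between the Koskela--Nieminen and Jones--Makarov conditions.

Sets with infinitely many complementary components were treated by Ntalampekos \cite{Nt1}, by means of the following notion.

\begin{definition}\label{def:detour}
A compact set $K\subset\R^n$ with infinitely many complementary components is a \textit{detour set} if there are $n$ linearly independent directions with the following property. For almost every line $L$ parallel to one of them and every $\eps>0$, some path within Hausdorff distance $\eps$ of $L$ is covered by the closures of finitely many complementary components, and each of these closures meets $L$.
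\end{definition}

The main theorem of \cite{Nt1} states that a detour set whose complementary components are H\"older domains with uniform constants is $W^{1,p}$-removable for $p>n$. It applies to the Sierpi\'nski gasket and to Apollonian gaskets. Ntalampekos later showed that the Sierpi\'nski gasket is not $W^{1,2}$-removable \cite{Nt2}. Very recently he proved that the $W^{1,n}$-removable sets are exactly the compact CNED sets \cite{Nt3,Nt4}, a class defined through the conformal modulus of curves that meet the set countably often. These results leave the following open.

\begin{question}
How irregular may the complementary components of a detour set be, and how close to $L^n$ may the gradient be, for removability to persist?
\end{question}

\subsection{Main results}
We measure regularity as follows.

\begin{definition}\label{def:gauge}
A \textit{gauge} is a non-decreasing function $\phi\colon[1,\infty)\to[1,\infty)$ with $\phi(t)\geq t$ and $\log\phi(t)=o(t)$ as $t\to\infty$. A bounded domain $D\subset\R^n$ is a \textit{$(\phi,c)$-domain}, or simply a \textit{$\phi$-domain}, if there is a basepoint $x_0\in D$ such that
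\begin{equation}\label{eq:qh}
k_D(x,x_0)\leq c\,\phi\left(1+\log^+\frac{\delta_D(x_0)}{\delta_D(x)}\right),\qquad x\in D.
\end{equation}
A compact set $K$ has \textit{uniform $\phi$-components} if, for some open ball $B\supset K$ and some $c>0$, all components of $B\setminus K$ are $(\phi,c)$-domains.
\end{definition}

The hypothesis of \cite{Nt1} is the case $\phi(t)=t$. Our Main Theorem identifies all gauges for which the conclusion of \cite{Nt1} holds.

\begin{theorem}\label{thm:main}
Let $\phi$ be a gauge and $n<p<\infty$. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item The gauge satisfies
\begin{equation}\label{eq:JM}
\int_1^\infty\left(\frac{t}{\phi(t)}\right)^{n-1}dt=\infty.
\end{equation}
\item Every detour set in $\R^n$ with uniform $\phi$-components is $W^{1,p}$-removable.
\item The boundary of every $\phi$-domain in $\R^n$ is $W^{1,n}$-removable.
\end{enumerate}
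\end{theorem}

For instance, \eqref{eq:JM} holds for $\phi(t)=t^{n/(n-1)}(\log et)^{1/(n-1)}$, and there is no restriction on the constant $c$. When \eqref{eq:JM} fails, the counterexamples have positive measure. Thus a gauge forces removability as soon as it forces measure zero. In the plane, part (iii) gives the following.

\begin{corollary}\label{cor:conformal}
Let $g$ be a conformal map of the unit disk onto a domain $D\subset\R^2$, with $|g(z)-g(w)|\leq\omega(|z-w|)$ for a non-decreasing function $\omega$. Suppose that \eqref{eq:omega} holds and that $\omega(t)=O((\log(1/t))^{-A})$ as $t\to0$ for every $A>0$. Then $\partial D$ is $W^{1,2}$-removable, and hence conformally removable.
\end{corollary}

Next we replace the condition $p>n$ by a sharp one. Let $b\colon[0,\infty)\to[1,\infty)$ be non-decreasing and set $\Theta(t)=t^nb(t)$. Consider continuous functions $f\colon\R^n\to\R$ such that $f\in W^{1,1}_{\loc}(\R^n\setminus K)$ and $\Theta(|\nabla f|)$ is integrable on bounded subsets of $\R^n\setminus K$. We call $K$ \textit{$\Theta$-removable} if every such $f$ lies in $W^{1,1}_{\loc}(\R^n)$ and $\Theta(|\nabla f|)\in L^1_{\loc}(\R^n)$. We call a gauge \textit{regular} if $\phi(t)/t$ is non-decreasing and $\phi(2t)/\phi(t)$ is bounded.

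\begin{theorem}\label{thm:orlicz}
Let $\phi$ be a regular gauge. Every detour set in $\R^n$ with uniform $\phi$-components is $\Theta$-removable if and only if both \eqref{eq:JM} and
\begin{equation}\label{eq:orlicz}
\int_1^\infty\frac{\phi(t)}{t\,b(e^t)^{1/(n-1)}}\,dt<\infty
\end{equation}
hold.
\end{theorem}

For $\phi(t)=t^s$, $s\geq1$, and $\Theta(t)=t^n\log^\alpha(e+t)$, the exact range is therefore $s\leq n/(n-1)$ and $\alpha>s(n-1)$. The case $s=1$, $\alpha=0$ shows that the theorem of \cite{Nt1} fails for $p=n$ in every dimension. For the classical examples the threshold is attained by the set itself.

\begin{corollary}\label{cor:gasket}
Let $K\subset\R^2$ be the Sierpi\'nski gasket or an Apollonian gasket. Then $K$ is $\Theta$-removable if and only if $\int_1^\infty \frac{dt}{t\,b(t)}<\infty$.
\end{corollary}

We prove removability under weaker hypotheses than Definition \ref{def:detour}; see Theorem \ref{thm:general}. One consequence is a criterion that involves no lines.

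\begin{corollary}\label{cor:contact}
Let $\phi$ be a gauge satisfying \eqref{eq:JM}, and let $K$ be a nowhere dense compact set with uniform $\phi$-components. Join two complementary components by an edge if their closures meet. Suppose that this graph is connected and that, for some $C>0$ and all $t\geq1$, the components at graph distance more than $C\phi(t)$ from the unbounded one have diameter at most $Ce^{-t}$. Then $K$ is $W^{1,p}$-removable for all $p>n$.
\end{corollary}

As in \cite{JS} and \cite{Nt1}, we show that $f(L\cap K)$ has length zero for almost every line $L$. Those papers do so by summing over all Whitney cubes, weighted by their shadows, and that is where the integrability of $k_D^n$ enters. We instead consider the map $\Phi=(x_1,\dots,x_{n-1},f)$ and prove that $\Phi(K)$ has measure zero, using a version for chains of sets of the theorems in \cite{JM,KK}. Such theorems require a modulus of continuity, and none is given for $f$. The key observation is that $f$ inherits the required decay from the geometry, outside a set that almost every line misses.

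For non-removability we use a Urysohn lemma for lower semicontinuous metrics, which was brought to this subject in \cite{Nt4}.

\subsection{Organization of the paper}
Section \ref{sec:notation} fixes notation. Section \ref{sec:chains} contains the central estimate, Proposition \ref{prop:key}. Sections \ref{sec:domains} and \ref{sec:sobolev} treat $\phi$-domains and Sobolev functions on them. The removability statements are proved in Section \ref{sec:main} and their converses in Section \ref{sec:examples}. In Section \ref{sec:concluding} we discuss the remaining hypotheses. There we also show, by adapting \cite{Nt4}, that a weighted detour property characterizes $W^{1,p}$-removability for arbitrary compact sets and all finite $p$.

\section{Notation and Terminology}\label{sec:notation}

Lebesgue measure is $m_n$, and $\osc_Ef=\diam f(E)$. We write $a\lesssim a'$ if $a\leq Ca'$ for a constant $C$ depending only on the fixed data, and $a\simeq a'$ if both inequalities hold. Given a direction, $\pi\colon\R^n\to\R^{n-1}$ is the orthogonal projection along it. The phrase ``almost every line $L$'' refers to the measure $m_{n-1}$ on the points $\pi(L)$. The unbounded component of $\R^n\setminus K$ is $\Omega_0$ and the bounded ones are $\Omega_k$, $k\geq1$.

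For an open set $U\subsetneq\R^n$, we let $W(U)$ be a Whitney decomposition \cite[Chapter VI]{St}. It consists of closed dyadic cubes $Q$ with disjoint interiors that cover $U$ and satisfy $\diam Q\leq\dist(Q,\partial U)\leq4\diam Q$. The side length of $Q$ is $\ell(Q)$. The cubes lying in a component of $U$ form a Whitney decomposition of that component.

The following criterion is standard; compare \cite[Section 6]{Nt1}.

\begin{lemma}\label{lem:lines}
Let $K\subset\R^n$ be compact and $f\in C^0(\R^n)\cap W^{1,1}_{\loc}(\R^n\setminus K)$, with $\nabla f$ integrable on bounded subsets of $\R^n\setminus K$. Suppose that $m_1(f(L\cap K))=0$ for almost every line $L$ in each of $n$ linearly independent directions. Then $f\in W^{1,1}_{\loc}(\R^n)$ and $\nabla f=0$ almost everywhere on $K$.
\end{lemma}
\begin{proof}
For almost every such line, $f$ is locally absolutely continuous on $L\setminus K$, and for $x,y\in L$ we have
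\[
|f(x)-f(y)|\leq m_1(f([x,y]))=m_1(f([x,y]\setminus K))\leq\int_{[x,y]\setminus K}|\nabla f|\,ds<\infty.
\]
The conclusion follows from the characterization of Sobolev functions by absolute continuity on lines.
\end{proof}

\section{Chains}\label{sec:chains}

Fix a gauge $\phi$. A sequence $(d_k)_{k\geq1}$ of non-negative numbers \textit{decays at rate $\phi$} if there is $C\in\N$ such that
\begin{equation}\label{eq:decay}
d_k\leq e^{-t}\quad\text{whenever } t\geq C \text{ and } k>C\phi(Ct).
\end{equation}
This property is unaffected if we change or delete finitely many terms. It passes to smaller sequences and to $(Ad_k^\beta)$ for $A,\beta>0$.

\begin{lemma}\label{lem:tails}
If $(d_k)$ decays at rate $\phi$, then so do the tails $s_k=\sum_{l\geq k}d_l$.
\end{lemma}
\begin{proof}
Let $t\geq C$ and $k>C\phi(Ct)$. All terms of $s_k$ are at most $e^{-t}$, and at most $C\phi(C(t+j+1))$ of them exceed $e^{-t-j-1}$. Since $\log\phi(t)=o(t)$, for large $t$ we obtain
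\[
s_k\leq\sum_{j\geq0}C\phi(C(t+j+1))e^{-t-j}\leq e^{-t/2}.\qedhere
\]
\end{proof}

\begin{definition}
Let $\{E_i\}$ be a countable family of non-empty compact subsets of $\R^n$. A \textit{$\phi$-chain} is a sequence $E_{i_1},E_{i_2},\dots$ with distinct indices, such that consecutive sets intersect and the diameters decay at rate $\phi$.
\end{definition}

The sets of a $\phi$-chain converge to a point $x$, which we call its \textit{end}, and
\begin{equation}\label{eq:end}
E_{i_k}\subset\br B(x,s_k),\qquad s_k=\sum_{l\geq k}\diam E_{i_l}.
\end{equation}
The next lemma is a form of the theorems in \cite{JM,Ni,KK} that needs no underlying domain or map.

\begin{lemma}\label{lem:null}
Suppose that \eqref{eq:JM} holds and $\sum_i(\diam E_i)^n<\infty$. Then the ends of $\phi$-chains form a set of $m_n$-measure zero.
\end{lemma}
\begin{proof}
Set $a_i=\diam E_i$ and $r_i(y)=\dist(y,E_i)$, and fix points $z_i\in E_i$. For $C\in\N$ and $m\geq1$ define
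\begin{gather*}
P_m=C\phi(C2^{m+2}),\qquad \eps_m=2^{m-2}/P_m,\\
Y_{i,m}=\bigl\{y: a_i<r_i(y)\leq a_i/\eps_m \text{ and } 2^m<\log(1/r_i(y))\leq2^{m+1}\bigr\},\\
u_C=\sum_{i,m}\eps_m^{n-1}\,\frac{a_i}{r_i}\,\chi_{Y_{i,m}}.
\end{gather*}

We first show that $u_C$ is integrable. On $Y_{i,m}$ we have $|y-z_i|\leq2r_i(y)\leq2a_i/\eps_m$. Hence the integral of the term with indices $i,m$ is at most
\[
\eps_m^{n-1}a_i\int_{\br B(z_i,2a_i/\eps_m)}\frac{2\,dy}{|y-z_i|}\lesssim a_i^n.
\]
Since $\log\phi(t)=o(t)$, there is $C'$ with $\log(1/\eps_m)\leq C'2^m$ for all $m$. If $Y_{i,m}\neq\emptyset$, then $2^m<\log(1/a_i)\leq(2+C')2^m$. For each $i$ this leaves a bounded number of values of $m$. Therefore $\int u_C\lesssim\sum a_i^n<\infty$.

By the Borel--Cantelli lemma, almost every $y$ satisfies $r_i(y)>a_i$ for all but finitely many $i$. It suffices to show that if such a point $y$ is the end of a $\phi$-chain, then $u_C(y)=\infty$ for some $C$.

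Write $a_k$ and $r_k$ for $a_{i_k}$ and $r_{i_k}(y)$. After deleting finitely many sets of the chain, $r_k>a_k$ for all $k$. By \eqref{eq:end} and Lemma \ref{lem:tails}, the sequence $(r_k)$ satisfies \eqref{eq:decay} with some $C$. Put $\tau_k=\log(1/r_k)$, so that $\tau_k\to\infty$. Consecutive sets intersect, so $r_k\leq r_{k+1}+a_{k+1}$, and
\[
\tau_{k+1}-\tau_k\leq a_{k+1}/r_{k+1}<1.
\]
Let $m$ be large. Let $k_1$ be the last index with $\tau_{k_1}\leq2^m$, and $k_2$ the first index after $k_1$ with $\tau_{k_2}>2^{m+1}$. Then
\[
\sum_{k_1<k<k_2}\frac{a_k}{r_k}\geq\tau_{k_2-1}-\tau_{k_1}\geq2^m-1\geq2^{m-1}.
\]
Each index in this sum has $2^m<\tau_k\leq2^{m+1}$, and so $k\leq P_m$ by \eqref{eq:decay} with $t=2^{m+2}$. Thus the terms smaller than $\eps_m$ contribute at most $2^{m-2}$. For every other term we have $y\in Y_{i_k,m}$. As the indices $i_k$ are distinct,
\[
u_C(y)\geq\sum_{m\geq m_0}2^{m-2}\eps_m^{n-1}\simeq\sum_{m\geq m_0}\frac{2^{mn}}{\phi(C2^{m+2})^{n-1}}.
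\]
The last series diverges by \eqref{eq:JM} and the monotonicity of $\phi$.
\end{proof}

\begin{prop}\label{prop:key}
Suppose that \eqref{eq:JM} holds. Let $f\colon\R^n\to\R$ be continuous, with
\[
\sum_i\bigl((\diam E_i)^n+(\osc_{E_i}f)^n\bigr)<\infty,
\]
and let $X$ be the set of ends of $\phi$-chains in $\{E_i\}$. Then $m_1(f(L\cap X))=0$ for almost every line $L$ in any given direction.
\end{prop}
\begin{proof}
Let $\Phi=(\pi,f)\colon\R^n\to\R^n$ and $a_i=\diam\Phi(E_i)$, so that $\sum a_i^n<\infty$. Let $Z$ be the set of points $x$ such that
\[
E_i\subset\br B\bigl(x,a_i^{n/(n-1)}\bigr)\quad\text{for infinitely many } i.
\]
Fix $z_i\in E_i$. Each point of $\pi(Z)$ lies in infinitely many of the balls of $\R^{n-1}$ with center $\pi(z_i)$ and radius $a_i^{n/(n-1)}$. Their measures are summable, so almost every line misses $Z$.

Let $x\notin Z$ be the end of a $\phi$-chain $(E_{i_k})$. By \eqref{eq:end}, we have $a_{i_k}\leq s_k^{(n-1)/n}$ for all large $k$. Lemma \ref{lem:tails} now shows that $(a_{i_k})$ decays at rate $\phi$. Hence $(\Phi(E_{i_k}))$ is a $\phi$-chain in the family $\{\Phi(E_i)\}$, and by continuity its end is $\Phi(x)$. Lemma \ref{lem:null} gives $m_n(\Phi(X\setminus Z))=0$. For a line $L$ that misses $Z$, the set $f(L\cap X)$ is the slice of $\Phi(X\setminus Z)$ over $\pi(L)$. Fubini's theorem completes the proof.
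\end{proof}

To produce chains, we choose one member of $\{E_i\}$ as the \textit{root}. The \textit{generation} $\gen(E_i)$ is the least number of steps from the root to $E_i$, where a step goes from a set to one that intersects it.

\begin{lemma}\label{lem:tree}
Suppose that all generations are finite, and that for each $\eps>0$ only finitely many $E_i$ have diameter larger than $\eps$. Suppose also that the numbers $\sigma_k=\sup\{\diam E_i:\gen(E_i)=k\}$ decay at rate $\phi$. Then every point $x\in\br{\bigcup E_i}\setminus\bigcup E_i$ is the end of a $\phi$-chain.
\end{lemma}
\begin{proof}
Assign to each set other than the root a parent in the previous generation that intersects it. Let $T_i$ be the union of $E_i$ and its descendants, and let $\mu_i$ be the largest diameter among these sets. Then $\diam T_i\leq2\sum_k\min\{\sigma_k,\mu_i\}$. Each set has finitely many ancestors, so only finitely many $\mu_i$ exceed a given $\eps>0$. Since $\sum\sigma_k<\infty$, the same is true of the numbers $\diam T_i$.

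Suppose that $x\in\br{T_i}$. For each child $E_j$ of $E_i$, the set $T_j$ meets $E_i$. Hence only finitely many of these sets come within $\frac12\dist(x,E_i)>0$ of $x$, and so $x\in\br{T_j}$ for some child. Starting from the root and repeating, we obtain a chain that has one set in each generation and converges to $x$.
\end{proof}

\section{$\phi$-domains}\label{sec:domains}

Let $D$ be a $(\phi,c)$-domain with basepoint $x_0$, and put $\delta_0=\delta_D(x_0)$. As the root of $W(D)$ we take a cube containing $x_0$.

\begin{lemma}\label{lem:domain}
There is $C=C(n,\phi,c)$ such that the numbers
\[
\psi_k=\max\{\ell(Q)/(C\delta_0):Q\in W(D),\ \gen(Q)=k\}
\]
satisfy $\psi_k\leq1$ for all $k$, and $\psi_k\leq e^{-t}$ whenever $t\geq1$ and $k>C\phi(t)$. Moreover:
\begin{enumerate}[\upshape(i)]
\item $\sum_k\psi_k^\beta\leq C(n,\phi,c,\beta)$ for each $\beta>0$;
\item $(\diam D)^n\lesssim m_n(D)$, with constant depending only on $n,\phi,c$;
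\item every point of $\partial D$ is the end of a $\phi$-chain in $W(D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\in Q\in W(D)$. If $\delta_D(x)\geq\delta_0$, then $\log(\delta_D(x)/\delta_0)\leq k_D(x,x_0)\leq c\phi(1)$. Thus $\ell(Q)\lesssim\delta_0$ in all cases. A path of quasihyperbolic length at most $1$ meets a bounded number of Whitney cubes, so
\[
\gen(Q)\lesssim1+k_D(x,x_0)\lesssim\phi\bigl(1+\log^+(\delta_0/\delta_D(x))\bigr).
\]
If $C$ is large and $\gen(Q)>C\phi(t)$, then monotonicity gives $1+\log^+(\delta_0/\delta_D(x))>t$, that is, $\delta_D(x)<\delta_0e^{1-t}$. This proves the bounds on $\psi_k$.

These bounds imply $\sum_k\psi_k^\beta\leq1+C\sum_{j\geq0}\phi(j+1)e^{-\beta j}$, which gives (i). Every cube is joined to the root by a finite chain with one cube in each generation. Hence (i) with $\beta=1$ gives $\diam D\lesssim\delta_0$, and (ii) follows because $B(x_0,\delta_0)\subset D$. Part (iii) follows from Lemma \ref{lem:tree}.
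\end{proof}

\section{Sobolev function estimates}\label{sec:sobolev}

Let $U\subsetneq\R^n$ be open and $f\in C^0(\R^n)\cap W^{1,1}_{\loc}(U)$. Take the usual smooth partition of unity $\{\eta_Q\}_{Q\in W(U)}$, with $\eta_Q$ supported in $\frac98Q$ and $|\nabla\eta_Q|\lesssim1/\ell(Q)$. Let $f_Q$ be the average of $f$ over $Q$, and define
\[
\widetilde f=\sum_{Q\in W(U)}f_Q\eta_Q\quad\text{in } U,\qquad \widetilde f=f\quad\text{in }\R^n\setminus U.
\]
Let $Q^*$ be the union of the cubes $\frac98Q'$ over all $Q'\in W(U)$ that meet $Q$. The sets $Q^*$ have bounded overlap, and $Q^*$ lies in the same component of $U$ as $Q$.

On $Q$ we have $|\widetilde f-f|\leq\osc_{Q^*}f$, so $\widetilde f$ is continuous in $\R^n$. If $Q'$ meets $Q$, the Poincar\'e inequality on the overlapping cubes $\frac98Q$ and $\frac98Q'$ gives $|f_Q-f_{Q'}|\lesssim\ell(Q)^{1-n}\int_{Q^*}|\nabla f|$. Consequently,
\begin{equation}\label{eq:smooth}
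\osc_Q\widetilde f\lesssim\ell(Q)\sup_Q|\nabla\widetilde f|\lesssim\ell(Q)^{1-n}\int_{Q^*}|\nabla f|.
\end{equation}

\begin{prop}\label{prop:boundary}
Suppose that \eqref{eq:JM} holds. Let $D$ be a $\phi$-domain and $f\in C^0(\R^n)\cap W^{1,n}(D)$. Then $m_1(f(L\cap\partial D))=0$ for almost every line $L$ in any given direction.
\end{prop}
\begin{proof}
Take $U=D$. By \eqref{eq:smooth} and H\"older's inequality,
\[
\sum_{Q\in W(D)}\bigl((\diam Q)^n+(\osc_Q\widetilde f)^n\bigr)\lesssim m_n(D)+\int_D|\nabla f|^n<\infty.
\]
Since $\widetilde f=f$ on $\partial D$, the claim follows from Lemma \ref{lem:domain}(iii) and Proposition \ref{prop:key}.
\end{proof}

For the oscillation over a whole domain we need the condition
\begin{equation}\label{eq:S}
\sum_{m\geq0}\frac{\phi(2^{m+2})}{b(e^{2^m})^{1/(n-1)}}<\infty.
\end{equation}

\begin{prop}\label{prop:morrey}
Suppose that \eqref{eq:S} holds, and let $D$ be a component of $U$ that is a $(\phi,c)$-domain. Then
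\[
\osc_{\br D}\widetilde f\lesssim\diam D+\left(\int_D\Theta(|\nabla f|)\right)^{1/n},
\]
with constant depending only on $n,\phi,c,b$.
\end{prop}
\begin{proof}
Let $Q_0,\dots,Q_N$ be cubes of $W(D)$ with $\gen(Q_k)=k$. Every cube is joined to the root by a chain of this kind, so it suffices to bound $\sum_k\osc_{Q_k}\widetilde f$. Put $\lambda_k=\psi_k^{-1/2}$, with $\psi_k$ as in Lemma \ref{lem:domain}. Split the integral in \eqref{eq:smooth} according to whether $|\nabla f|\leq\lambda_k$. Where this fails, $|\nabla f|^n\leq\Theta(|\nabla f|)/b(\lambda_k)$. Hence
\[
\osc_{Q_k}\widetilde f\lesssim\delta_0\psi_k^{1/2}+b(\lambda_k)^{-1/n}\left(\int_{Q_k^*}\Theta(|\nabla f|)\right)^{1/n}.
\]
By Lemma \ref{lem:domain}(i), the first terms have sum at most a constant times $\diam D$. By H\"older's inequality, the second terms have sum at most a constant times
\[
\left(\sum_kb(\lambda_k)^{-1/(n-1)}\right)^{(n-1)/n}\left(\int_D\Theta(|\nabla f|)\right)^{1/n}.
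\]
For $C\phi(2^{m+1})<k\leq C\phi(2^{m+2})$ we have $\lambda_k\geq e^{2^m}$. Thus the sum over $k$ is bounded, by \eqref{eq:S}.
\end{proof}

\section{Main Theorem}\label{sec:main}

We prove removability for two classes of sets.

\begin{definition}\label{def:coarse}
Let $K\subset\R^n$ be compact.
\begin{enumerate}[(a)]
\item $K$ is a \textit{coarse detour set} if, for almost every line $L$ in each of $n$ linearly independent directions, there is $A=A(L)\in\N$ with the following property. For all $y,z\in L$ and $\eps>0$, some connected subset $\gamma$ of the $\eps$-neighborhood of $[y,z]$ meets both $B(y,\eps)$ and $B(z,\eps)$, and all but countably many points of $\gamma$ lie in
\[
\bigcup\bigl\{\br{\Omega_k}:\dist(L,\Omega_k)\leq A\diam\Omega_k\bigr\}.
\]
\item $K$ is a \textit{$\phi$-chain set} if every point of $K\setminus\bigcup_{k\geq0}\partial\Omega_k$ is the end of a $\phi$-chain in $\{\br{\Omega_k}\}_{k\geq1}$.
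\end{enumerate}
\end{definition}

A detour set is a coarse detour set. Indeed, a path close to $L$ in the Hausdorff sense has a subpath that crosses the slab between the hyperplanes perpendicular to $L$ at $y$ and $z$, and stays inside that slab.

\begin{theorem}\label{thm:general}
Suppose that \eqref{eq:JM} and \eqref{eq:S} hold. Let $K$ be a coarse detour set or a $\phi$-chain set with uniform $\phi$-components. Then $m_n(K)=0$ and $K$ is $\Theta$-removable.
\end{theorem}
\begin{proof}
Let $f$ be as in the definition of $\Theta$-removability. Fix one of the directions in Definition \ref{def:coarse}(a), or any direction if $K$ is a $\phi$-chain set. We show that
\begin{equation}\label{eq:goal}
m_1(f(L\cap K))=0\quad\text{for almost every line } L.
\end{equation}
Lemma \ref{lem:lines} then gives removability, and \eqref{eq:goal} for a linear function gives $m_n(K)=0$.

Let $B$ be the ball of Definition \ref{def:gauge}. Apply Proposition \ref{prop:boundary} to each component of $B\setminus K$. This reduces \eqref{eq:goal} to the same statement for $K^\circ=K\setminus\bigcup_{k\geq0}\partial\Omega_k$. Form $\widetilde f$ with $U=B\setminus K$, and recall that $\widetilde f=f$ on $K$. For $k\geq1$ put $d_k=\diam\Omega_k$ and $o_k=\osc_{\br{\Omega_k}}\widetilde f$. By Lemma \ref{lem:domain}(ii) and Proposition \ref{prop:morrey},
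\begin{equation}\label{eq:sum}
\sum_{k\geq1}(d_k^n+o_k^n)\lesssim m_n(B)+\int_{B\setminus K}\Theta(|\nabla f|)<\infty.
\end{equation}
If $K$ is a $\phi$-chain set, Proposition \ref{prop:key} finishes the proof.

Suppose now that $K$ is a coarse detour set. Fix $z_k\in\Omega_k$ and, for $A\in\N$, let
\[
R_k^A=\br B\bigl(\pi(z_k),(A+1)d_k\bigr)\times\widetilde f(\br{\Omega_k})\subset\R^{n-1}\times\R.
\]
By \eqref{eq:sum}, $\sum_km_n(R_k^A)\lesssim\sum_kd_k^{n-1}o_k<\infty$. Hence $N=\bigcup_A\limsup_kR_k^A$ has measure zero. Let $L$ be a line as in Definition \ref{def:coarse}(a). By Fubini's theorem, it suffices to show that $(\pi(L),t)\in N$ for all but countably many $t\in\widetilde f(L\cap K^\circ)$.

Choose one set $\gamma$ for each pair $y,z$ in a countable dense subset of $L$ and each $\eps=1/m$, $m\in\N$. Let $T$ consist of the values of $\widetilde f$ at the exceptional points of these sets, together with the local extreme values of $\widetilde f|_L$. The set $T$ is countable. Let $x\in L\cap K^\circ$ with $t=\widetilde f(x)\notin T$, and let $r>0$. There are points $y,z\in B(x,r)$ in the dense set with $\widetilde f(y)<t<\widetilde f(z)$. For large $m$ the corresponding set $\gamma$ lies in $B(x,2r)$, and $\widetilde f$ takes values on both sides of $t$ on it. So $\widetilde f$ takes the value $t$ at a point of $\gamma$, which is not exceptional.

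We have found $k$ such that $\br{\Omega_k}$ meets $B(x,2r)$, $t\in\widetilde f(\br{\Omega_k})$, and $\dist(L,\Omega_k)\leq A\diam\Omega_k$. The point $x$ lies in none of the sets $\br{\Omega_k}$, so letting $r\to0$ produces infinitely many such $k$. For each of them with $k\geq1$ we have $(\pi(L),t)\in R_k^A$. Thus $(\pi(L),t)\in N$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorems \ref{thm:main} and \ref{thm:orlicz}]
Assume \eqref{eq:JM}. Statement (iii) of Theorem \ref{thm:main} follows from Proposition \ref{prop:boundary} and Lemma \ref{lem:lines}. For (ii), take $b(t)=\max\{1,t\}^{p-n}$. Then \eqref{eq:S} holds because $\log\phi(t)=o(t)$, and Theorem \ref{thm:general} applies. Since $m_n(K)=0$, the case $p=\infty$ follows as well.

If $\phi$ is regular, then for $m\geq1$ the $m$-th term of \eqref{eq:S} is at most a constant times the integral in \eqref{eq:orlicz} taken over $[2^{m-1},2^m]$. Thus \eqref{eq:orlicz} implies \eqref{eq:S}, and Theorem \ref{thm:general} applies again.
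\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:contact}]
The diameters of the components tend to zero by Lemma \ref{lem:domain}(ii). Apply Lemma \ref{lem:tree} to the closures of the components of $B\setminus K$, with root $\br{\Omega_0\cap B}$. As $K$ is nowhere dense, it is a $\phi$-chain set. Now use Theorem \ref{thm:general} with $b(t)=\max\{1,t\}^{p-n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conformal}]
After scaling, $\delta_D(g(0))=1$. Put
\[
h(s)=\log(1/\omega(e^{-s})),\qquad \psi(t)=\sup\{s\geq0:h(s)\leq t\},\qquad \phi(t)=t+\psi(t).
\]
By assumption $h(s)/\log s\to\infty$, so $\phi$ is a gauge. Let $x=g(z)$ and $1-|z|=e^{-s}$. Then $\delta_D(x)\leq e^{-h(s)}$, and $k_D(x,g(0))\lesssim1+s$ by Koebe's theorem. Hence $D$ is a $\phi$-domain. By \eqref{eq:omega} and Fubini's theorem,
\[
\infty=\int_1^\infty\frac{\max\{h(s),0\}^2}{s^2}\,ds\leq\int_0^\infty\frac{2t\,dt}{\max\{1,\psi(t)\}}.
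\]
If $\psi(t)\geq t$ for all large $t$, this gives \eqref{eq:JM}. Otherwise $\phi(T)\leq2T$ for arbitrarily large $T$, and then $\int_{T/2}^Tt/\phi(t)\,dt\geq T/8$. In both cases Theorem \ref{thm:main}(iii) applies.
\end{proof}

\section{Constructions and Examples}\label{sec:examples}

\subsection{Sets of positive measure}
For $\Theta(t)=t^p$ the next lemma is \cite[Theorem 1.3]{Nt2}.

\begin{lemma}\label{lem:positive}
Let $K$ be compact with $m_n(K)>0$, and let $\Theta\colon[0,\infty)\to[0,\infty)$ be non-decreasing with $\Theta(0)=0$. There is a compactly supported continuous function $f\notin W^{1,1}_{\loc}(\R^n)$ that is smooth off $K$ and has $\int_{\R^n\setminus K}\Theta(|\nabla f|)<\infty$.
\end{lemma}
\begin{proof}
Choose disjoint open balls $B_i$ with radii tending to zero, each containing a compact set $K_i\subset K$ of positive measure. Put $s_i=1/m_n(K_i)$. Take an open set $V_i$ with $K_i\subset V_i\subset B_i$ and $\Theta(s_i+1)m_n(V_i\setminus K_i)\leq2^{-i}$. Take $\eta_i\in C_c^\infty(V_i)$ with values in $[0,1]$, equal to $1$ near $K_i$. If $\eps_i\leq2^{-i}$ is small enough, then $f_i(x)=\eps_i\eta_i(x)\sin(s_ix_1/\eps_i)$ satisfies $|\nabla f_i|\leq s_i+1$ and $\int_{K_i}|\nabla f_i|\geq1/2$. The series $f=\sum f_i$ converges uniformly and is locally finite off $K$, and $f$ has the required properties.
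\end{proof}

\begin{prop}\label{prop:fat}
Let $\phi$ be a gauge for which \eqref{eq:JM} fails. There is a $\phi$-domain whose boundary has positive measure. There are also a detour set and a $\phi$-chain set, each with uniform $\phi$-components and positive measure.
\end{prop}

Domains of this kind are known \cite{JM,Ni}. We give a construction that works for every gauge.

\begin{proof}
For $j\geq1$ put $N_j=A\inf_{t\geq j}\phi(1+t/2)/t$, where $A\geq2$. Then $N_j\geq1$ and $\sum_{i\leq j}N_i\leq A\phi(1+j/2)$. Splitting the range of $t$ into dyadic intervals, we get
\[
\sum_{j\geq1}N_j^{1-n}\leq A^{1-n}\sum_{j\geq1}\ \sum_{m:\,2^{m+1}>j}\left(\frac{2^{m+1}}{\phi(1+2^{m-1})}\right)^{n-1}
\leq A^{1-n}\sum_{m\geq0}\frac{2^{(m+1)n}}{\phi(1+2^{m-1})^{n-1}}.
\]
The last series converges because \eqref{eq:JM} fails.

Let $S_j$ be the union of the lines through points of $2^{-j}\Z^n$ that are parallel to the coordinate axes. Let $T_j$ be the open $2^{-j}/N_j$-neighborhood of $S_j$. Since $m_n(T_j\cap[0,1]^n)\leq C(n)N_j^{1-n}$, the compact nowhere dense set $F=[0,1]^n\setminus\bigcup_{j\geq1}T_j$ has positive measure if $A$ is large. We claim that $D=B(0,8n)\setminus F$ is a $\phi$-domain with basepoint $0$.

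Let $x\in D$ and $\delta=\delta_D(x)$. Suppose first that $|x|\leq4n$. Let $j\geq1$ be the least integer with $\sqrt n\,2^{-j}\leq\delta/2$. For $1\leq i\leq j$, obtain $y_i\in2^{-i}\Z^n$ by rounding the coordinates of $x$ towards zero. The segment $[x,y_j]$ has quasihyperbolic length at most $1$. The points $y_i$ and $y_{i-1}$ are joined in $S_i\cap\br B(0,4n)$ by a path of length at most $n2^{-i}$, and on this path $\delta_D\geq2^{-i}/N_i$. Finally, $y_1$ is joined to $0$ in $S_1\cap\br B(0,4n)$ by a path of bounded length. Thus
\[
k_D(x,0)\lesssim1+\sum_{i\leq j}N_i\lesssim\phi(1+j/2).
\]
For small $\delta$ we have $j/2\leq\log(\delta_D(0)/\delta)$, and for other $\delta$ the number $j$ is bounded. This gives \eqref{eq:qh}. If $|x|>4n$, we first move radially to $\partial B(0,4n)$, where $\delta_D\geq3n$. This segment has quasihyperbolic length at most a constant times $1+\log^+(1/\delta)$. The claim follows, and $\partial D\supset F$.

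Fix $z$ with $|z|=9n$ and let $K=\partial D\cup\{z\}\cup\bigcup_{i\geq0}\partial B(z,2^{-i})$. Its complementary components are $D$, a family of similar annuli, and the exterior of two disjoint closed balls. Bounded Lipschitz domains are H\"older domains, and \eqref{eq:qh} is invariant under similarities. So $K$ has uniform $\phi$-components. A line that misses $z$ is covered by the closures of finitely many components, and is its own detour path. Hence $K$ is a detour set.

The set obtained from $\br D$ by removing the interiors of the cubes of $W(D)$ is a $\phi$-chain set, by Lemma \ref{lem:domain}(iii). It also has uniform $\phi$-components and contains $F$.
\end{proof}

Together with Lemma \ref{lem:positive}, this completes the proof of Theorem \ref{thm:main}. It also shows that \eqref{eq:JM} is necessary in Theorem \ref{thm:orlicz}.

\subsection{Polar contact points}
We use the following lemma of Ben Yaacov \cite[Theorem 1.6]{BY}, in the form proved in \cite[Lemma 3.1]{Nt4}; see also \cite{Ma}. An extended metric is a metric that may take the value $\infty$.

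\begin{lemma}\label{lem:urysohn}
Let $Y\subset\R^n$ be compact, and let $d$ be an extended metric on $Y$ that is lower semicontinuous in the Euclidean topology of $Y\times Y$. Let $F_0,F_1\subset Y$ be non-empty compact sets and $0<M<\dist_d(F_0,F_1)$. There is a function $f\colon Y\to[0,M]$, continuous in the Euclidean topology, with $f=0$ on $F_0$, $f=M$ on $F_1$, and $|f(x)-f(y)|\leq d(x,y)$ for all $x,y\in Y$.
\end{lemma}

Let $\Theta(t)=t^nb(t)$ as before. We say that $z\in\partial\Omega$ is \textit{polar for $\Omega$} if there is a continuous function $u\colon\br\Omega\setminus\{z\}\to\R$, locally Lipschitz in $\Omega$, with $u(x)\to\infty$ as $x\to z$ and $\int_\Omega\Theta(|\nabla u|)<\infty$. This notion is invariant under similarities. Since $\Theta(st)\leq s^n\Theta(t)$ for $0\leq s\leq1$, the integral can be made arbitrarily small by scaling $u$.

\begin{lemma}\label{lem:polar}
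Let $K$ be a compact set with infinitely many complementary components and $\diam\Omega_k\to0$. Suppose that there are finite sets $P_k$ of polar points for $\Omega_k$, with $P_0=\emptyset$, such that the sets $A_k=\br{\Omega_k}\setminus P_k$, $k\geq0$, are pairwise disjoint. Then $K$ is not $\Theta$-removable, and there is a counterexample with compact support.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:positive} we may assume that $m_n(K)=0$. For $z\in P_k$ choose a function $u_{k,z}$ as above, so that
\[
\sum_k\sum_{z\in P_k}\int_{\Omega_k}\Theta\bigl(2\,\#P_k\,|\nabla u_{k,z}|\bigr)\leq1.
\]
The function $g=1+\sum_{z\in P_k}|\nabla u_{k,z}|$ on $\Omega_k$ then satisfies $\int_B\Theta(g)<\infty$, where $B\supset K$ is an open ball. In particular, $\int_Bg<\infty$. Define an extended metric on $\br B$ by
\[
d(x,y)=|x-y|+\sum_{z\in P_k}|u_{k,z}(x)-u_{k,z}(y)|\quad\text{if } x,y\in A_k,
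\]
and by $d(x,y)=\infty$ for all other pairs of distinct points.

We check that $d$ is lower semicontinuous. Let $x_i\to x$ and $y_i\to y\neq x$, with $d(x_i,y_i)$ converging to a finite limit. Since $\diam\Omega_k\to0$, after passing to a subsequence all the points $x_i,y_i$ lie in one set $A_k$. If $x\in P_k$, then $u_{k,x}(x_i)\to\infty$ while $u_{k,x}(y_i)\to u_{k,x}(y)$, which is impossible. Thus $x\in A_k$, and likewise $y\in A_k$. It follows that $d(x_i,y_i)\to d(x,y)$.

Let $F_0=\partial B$, and let $F_1$ be a closed ball in $\Omega_1$. Then $\dist_d(F_0,F_1)=\infty$. For each $M>0$, take the function $f$ of Lemma \ref{lem:urysohn} and extend it by zero. It is continuous in $\R^n$ and locally Lipschitz off $K$, and $|\nabla f|\leq g$ almost everywhere in $B\setminus K$. If $f\in W^{1,1}_{\loc}(\R^n)$, then
\[
M\,m_n(F_1)\leq\int_B|f|\leq\diam(B)\int_Bg.
\]
This is false for large $M$.
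\end{proof}

The next proposition completes the proof of Theorem \ref{thm:orlicz}.

\begin{prop}\label{prop:spikes}
Let $\phi$ be a regular gauge for which \eqref{eq:orlicz} fails. There is a detour set in $\R^n$ with uniform $\phi$-components that is not $\Theta$-removable.
\end{prop}
\begin{proof}
We first build a model component. For $j\geq1$ let $N_j$ be the least power of $2$ with $N_j\geq4\phi(j)/j$. By regularity, $N_j\leq N_{j+1}\lesssim N_j$ and $\sum_{i\leq j}N_i\lesssim\phi(j)$. Put $w_j=2^{-j}/N_j$ and
\[
R_j=[1-2^{-j},1-2^{-j-1}]\times[-w_j,w_j]^{n-1}.
\]
Let $D$ be the interior of the union of $[-\frac12,\frac12]^n$ and the images of the boxes $R_j$ under the symmetries of $[-1,1]^n$. Then $\br D$ contains the segments $[-e_i,e_i]$, and it lies in $(-1,1)^n$ apart from the $2n$ \textit{tips} $\pm e_i$.

We show that $D$ is a $\phi$-domain with basepoint $0$. On the axis of $R_j$ we have $\delta_D\gtrsim w_j$, so this axis has quasihyperbolic length at most a constant times $N_j$. A point $x\in D\cap R_j$ lies in a cube of side $2w_j$ that is contained in $R_j$ and centered on the axis. On the segment from $x$ to the center of that cube, at distance $s$ from $x$, we have $\delta_D\geq\max\{\delta_D(x)-s,s/\sqrt n\}$. Therefore
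\[
k_D(x,0)\lesssim\phi(j)+1+\log^+(1/\delta_D(x)).
\]
Since $\delta_D(x)\lesssim2^{-j}$ and $\phi$ is regular, \eqref{eq:qh} follows. For points of the central cube we use the segment to $0$ in the same way.

Next we show that the tips are polar for $D$. Put $c_j=N_jb(e^j)^{-1/(n-1)}$. As \eqref{eq:orlicz} fails, $\sum c_j=\infty$. Let $\eps_j=c_j/(c_1+\dots+c_j)\leq1$. By the Abel--Dini theorem,
\begin{equation}\label{eq:dini}
\sum_j\eps_j=\infty,\qquad\sum_j\eps_j^nN_j^{1-n}b(e^j)=\sum_j\frac{c_j}{(c_1+\dots+c_j)^n}<\infty.
\end{equation}
Let $u$ be the continuous function of $x_1<1$ that vanishes for $x_1\leq1/2$ and has slope $2^j\eps_j$ on $R_j$. We have $m_n(R_j)\simeq2^{-jn}N_j^{1-n}$. So \eqref{eq:dini} shows that $u\to\infty$ at $e_1$ and that $\int_D\Theta(|\nabla u|)<\infty$. The other tips are symmetric to $e_1$.

We now pack $[0,1]^n$ with copies of $D$, in stages. Before stage $m\geq1$, finitely many copies have been placed, with finitely many tips in total. Choose $r_m>0$ so that, in each coordinate direction, the lines passing within $2r_m$ of these tips have measure at most $2^{-m}$. Away from its tips, the closure of a copy is a finite union of boxes with dyadic rational vertices. Hence, starting from $j_0=0$, we can choose $j_m\geq j_{m-1}+2$ with $\sqrt n\,2^{-j_m}<r_m$ so that the following holds:
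\begin{quote}
every dyadic cube of side $2^{-j_m}$ at distance more than $r_m$ from the tips either lies in the closure of an earlier copy, or has interior disjoint from all earlier copies.
\end{quote}
Consider all dyadic cubes $Q\subset[0,1]^n$ of side $2^{-j_m}$ whose interior is disjoint from the earlier copies. In each of them, place the image of $D$ under the homothety that maps $[-1,1]^n$ onto $Q$. The origin is in the closure of no copy, so there is at least one such cube if $j_m$ is large.

Let $K$ be $[0,1]^n$ with all the copies removed. The bounded complementary components of $K$ are the copies, so $K$ has uniform $\phi$-components and $\diam\Omega_k\to0$. Let $P_k$ be the set of tips of $\Omega_k$. Then $\br{\Omega_k}\setminus P_k$ lies in the interior of its cube. It is therefore disjoint from $\br{\Omega_0}$ and from the closures of all other copies of the same or an earlier stage. By Lemma \ref{lem:polar}, $K$ is not $\Theta$-removable.

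It remains to verify the detour property in the coordinate directions. A line that misses $[0,1]^n$ is its own detour path, so let $L$ be a line with $v=\pi(L)\in(0,1)^{n-1}$. Consider the event that all coordinates of $2^{j_m}v$ have fractional part in $(\frac14,\frac34)$. These events are independent and have probability $2^{1-n}$. By the two Borel--Cantelli lemmas, for almost every $L$ there are infinitely many $m$ for which this event occurs and $L$ is at distance more than $2r_m$ from the earlier tips.

Fix such an $m$, and consider the row of dyadic cubes of side $2^{-j_m}$ in $[0,1]^n$ that $L$ meets. Let $L'$ be the line through their centers. Each cube of the row either lies in the closure of an earlier copy or receives a copy at stage $m$. In both cases the closure of that copy meets $L$ and contains the part of $L'$ in the cube. The rest of $L'$ lies in $\br{\Omega_0}$. Thus $L'$ is a detour path, at distance at most $\sqrt n\,2^{-j_m}$ from $L$.
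\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gasket}]
These gaskets are detour sets with uniform H\"older components \cite[Section 7]{Nt1}. For $n=2$ and $\phi(t)=t$, condition \eqref{eq:orlicz} is equivalent to the stated one, so sufficiency follows from Theorem \ref{thm:orlicz}.

Suppose that the integral diverges, and choose $\eps_j$ as in \eqref{eq:dini} with $N_j=1$. Then every boundary point $z$ of a bounded domain is polar. Indeed, take a function of $|x-z|$ that vanishes for $|x-z|\geq1/2$ and has slope $-2^j\eps_j$ on $[2^{-j-1},2^{-j}]$. List the components in the order of their construction, starting with $\Omega_0$. The closure of each triangle or disk meets the closures of the earlier components in a finite set $P_k$. Lemma \ref{lem:polar} applies.
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

We end by examining the hypotheses that remain: uniformity, subexponential growth of the gauge, and the detour property.

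\begin{remark}
The constants of the components cannot be allowed to deteriorate at any prescribed rate as the diameters shrink. In the packing of Proposition \ref{prop:spikes}, use at stage $m$ the H\"older domain $\{x\in(-1,1)^n:\min_i|x_i|<2^{-m-n}\}$ in place of $D$. Its closure contains the axes and meets every line through the cube in a coordinate direction, so the result is again a detour set. The copies have total measure at most $\sum_mn2^{-m-n}<1$, so this set has positive measure. The numbers $j_m$ may grow as fast as we please.
\end{remark}

\begin{remark}
The restriction $\log\phi(t)=o(t)$ cannot simply be omitted. Let $C_0=[0,1]$. Obtain $C_{i+1}$ from $C_i$ by cutting each interval into an odd number of pieces of length $\ell_{i+1}$ and keeping every other piece, including the outer two. The set $K=\bigl(\bigcap C_i\bigr)\times[0,1]$ is non-removable for all $p$; see \cite[Section 1.1]{Nt1}. Let $B\supset K$ be a disk, $D=B\setminus K$, and $D_i=B\setminus(C_i\times[0,1])$. If $\delta_D(x)\geq\ell_{i+1}$, then $x\in D_i$ and $\delta_{D_i}(x)\geq\delta_D(x)/2$. As $D_i$ is a H\"older domain, \eqref{eq:qh} holds at such points with $c=1$ and $\phi(t)=A_it$, where $A_i$ is increasing and does not depend on $\ell_{i+1}$. If $\ell_i\to0$ fast enough, then $D$ satisfies \eqref{eq:qh} with a non-decreasing $\phi$ that equals $A_it$ on an interval of length at least $A_i$ for each $i$. This $\phi$ satisfies \eqref{eq:JM} with $n=2$.
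\end{remark}

The detour property cannot be dropped, as the Sierpi\'nski carpet shows, and we do not have a purely geometric condition that is both necessary and sufficient. A weighted detour property does characterize removability, with no assumption on the components. For $p=n$ this is a variant of \cite[Theorem 1.1]{Nt4}, and we follow the argument given there. The main change is that we use continuous weights in place of the Loewner property, so that every finite exponent is covered.

\begin{prop}\label{prop:char}
Let $1\leq p<\infty$. A non-empty compact set $K\subset\R^n$ is $W^{1,p}$-removable if and only if $m_n(K)=0$ and the following holds. For every $\rho\in L^p_{\loc}(\R^n)$ with $\rho\geq1$ that is continuous off $K$, almost every line $L$ in each coordinate direction satisfies
\begin{equation}\label{eq:weighted}
d_\rho(x,y):=\inf_\gamma\int_\gamma\rho\,ds\leq\int_{[x,y]}\rho\,ds\quad\text{for all } x,y\in L.
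\end{equation}
Here $\gamma$ ranges over the rectifiable paths from $x$ to $y$ whose trace meets $K$ in a countable set.
\end{prop}
\begin{proof}
Assume the condition, and let $f\in C^0(\R^n)\cap W^{1,p}(\R^n\setminus K)$. Form $\widetilde f$ with $U=\R^n\setminus K$. By \eqref{eq:smooth}, the weight $\rho=1+|\nabla\widetilde f|\chi_U$ is allowed. For a path $\gamma$ as above, $|\widetilde f(x)-\widetilde f(y)|\leq m_1(\widetilde f(\gamma\setminus K))\leq\int_\gamma\rho\,ds$. By \eqref{eq:weighted}, $\widetilde f$ is locally absolutely continuous on almost every line $L$. Since $m_1(L\cap K)=0$ for almost every $L$, we get $m_1(f(L\cap K))=0$, and Lemma \ref{lem:lines} applies.

Conversely, let $K$ be removable. Then $m_n(K)=0$ by Lemma \ref{lem:positive}. Summing cutoff functions of small neighborhoods of $K$, we obtain a non-negative $\rho_0\in L^p(\R^n)$ that is continuous off $K$ and tends to $\infty$ at $K$. It suffices to prove \eqref{eq:weighted} for the weights $\rho+\rho_0/m$, $m\in\N$. So we may assume that $\rho$ tends to $\infty$ at $K$.

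We claim that the extended metric $d_\rho$ is lower semicontinuous. Let $\gamma_i$ be paths as above from $x_i\to x$ to $y_i\to y\neq x$, with $\int_{\gamma_i}\rho\,ds\to\Lambda<\infty$. Parametrize them on $[0,1]$ with constant speed. A subsequence converges uniformly to a path $\gamma$. No interval $[s,t]$ with $s<t$ is mapped by $\gamma$ into $K$. Otherwise $\gamma_i|_{[s,t]}$ would have length bounded below, none of it in $K$, and $\rho$-length tending to infinity. Thus there are increasing times $t_j$, $j\in\Z$, tending to $0$ and $1$, with $\gamma(t_j)\notin K$. Put
\[
\Lambda_j=\liminf_{i\to\infty}\int_{\gamma_i|_{[t_j,t_{j+1}]}}\rho\,ds,
\]
so that $\sum\Lambda_j\leq\Lambda$. Fix $\eps>0$. Join $\gamma(t_j)$ to $\gamma(t_{j+1})$ by $\gamma_i|_{[t_j,t_{j+1}]}$ and two short segments that avoid $K$. For a suitable large $i=i(j)$, this path has $\rho$-length at most $\Lambda_j+2^{-|j|}\eps$. The concatenation of these paths has finite length, runs from $x$ to $y$, and meets $K$ in a countable set. Hence $d_\rho(x,y)\leq\Lambda+3\eps$, which proves the claim.

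Let $R\in\N$ with $K\subset B(0,R)$. For each pair of closed balls $F_0,F_1\subset B(0,R)$ with rational centers and radii, and each rational $0<M<\dist_{d_\rho}(F_0,F_1)$, take the function $f$ of Lemma \ref{lem:urysohn} on $\br B(0,R)$. It is locally Lipschitz off $K$, with $|\nabla f|\leq\rho$. Removability, applied after a cutoff, gives $f\in W^{1,p}(B(0,R))$. Hence, on almost every line $L$, all these countably many functions satisfy $|f(x)-f(y)|\leq\int_{[x,y]}\rho\,ds$ for $x,y\in L\cap B(0,R)$. If $0<M<d_\rho(x,y)$ is rational, lower semicontinuity provides such balls with $x\in F_0$ and $y\in F_1$. Therefore $M\leq\int_{[x,y]}\rho\,ds$, and \eqref{eq:weighted} follows.
\end{proof}

\end{document}
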